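# A short proof of spectral rigidity for Liouville tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Henheik, Kaloshin, Li and Vig proved that a generic Liouville torus has no nontrivial isospectral conformal deformation that is affine in the parameter. We prove this in half a page, for every metric on every closed surface. Along such a deformation, $\sum\lambda_j^{-2}$ would be a polynomial of degree exactly four. We also give an elementary proof of their second theorem, on analytic deformations, with the stronger conclusion that the deformation vanishes.

## 1. Introduction

Let $(M,g)$ be a closed connected Riemannian surface and let $\rho>0$ be smooth. The Laplace spectrum $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$ of the metric $\rho g$ is the spectrum of
$$-\Delta_g u=\lambda\rho u .$$
Write $\mathbb T=\mathbb R/2\pi\mathbb Z$; the choice of period only rescales the spectrum. A *Liouville metric* on $\mathbb T^2$ is a metric $\Lambda\,(dx^2+dy^2)$ with $\Lambda=1+f_1(x)+f_2(y)>0$.

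### Known results

The two main theorems of Henheik, Kaloshin, Li and Vig [HKLV] are as follows.

* **[HKLV, Theorem 1.1].** For an open dense set of smooth pairs $(f_1,f_2)$ and any smooth $U$, if the metrics $(\Lambda+\varepsilon U)(dx^2+dy^2)$ are isospectral for small $|\varepsilon|$, then $U=0$.
* **[HKLV, Theorem 1.2].** For generic analytic $(f_1,f_2)$, consider an isospectral family of conformal factors
$$\rho_\varepsilon=\Lambda+\sum_{n\ge1}\varepsilon^nU^{(n)},\qquad \|U^{(n)}\|_\infty\le C^n, \tag{1}$$
where the $U^{(n)}$ are trigonometric polynomials. Then $\rho_\varepsilon$ is again Liouville, and its components are rearrangements of $f_1+c_\varepsilon$ and $f_2-c_\varepsilon$ for some constant $c_\varepsilon$. If some $f_i$ is constant, the $U^{(n)}$ need only be analytic in the corresponding variable.

Their proofs use a microlocal parametrix for the wave group, Soga's theorem on oscillatory integrals, the geometry of rational invariant tori, and a generic noncoincidence condition on lengths. The second proof also uses Henheik's work on integrable deformations [H] and an inverse theorem for the marked length spectrum. I know of no other proof of either theorem.

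The closest earlier result is the convexity theorem of Panine and Kempf [PK]. It excludes isospectral segments in a conformal class on a surface, by second-order perturbation theory and induction over the eigenvalues. That method suits segments along which the Laplacian, that is, the *inverse* metric, is affine. When the metric itself is affine, the zero mode enters the second-order formula with the wrong sign (the term $k=0$ in (6) below), so the induction does not start. In our proof the zero mode supplies the decisive term.

### New results

**Theorem A.** *Let $(M,g)$ be any closed connected surface. Let $\rho_\varepsilon=U_0+\varepsilon U_1+\dots+\varepsilon^dU_d$, where the $U_i$ are smooth, $d\ge1$ and $U_d\not\equiv0$. Then at most $4d$ values of $\varepsilon$ with $\rho_\varepsilon>0$ give metrics $\rho_\varepsilon g$ with the same spectrum.*

The case $d=1$, $M=\mathbb T^2$, $U_0=\Lambda$ contains [HKLV, Theorem 1.1]. Neither genericity nor the Liouville form is needed, and five values of $\varepsilon$ replace an interval.

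For the second theorem, let $\mathcal X$ be $C^\omega(\mathbb T)$, or $C^\infty(\mathbb T)$, or the Banach space of real functions with a bounded holomorphic extension to a fixed strip. As in [HKLV], metrics are smooth, and a set is *generic* if it contains a countable intersection of open dense sets. We always work within the set where $\Lambda>0$.

**Theorem B.** *Suppose that the metrics $\rho_\varepsilon(dx^2+dy^2)$ given by (1), with smooth $U^{(n)}$, are isospectral for small $|\varepsilon|$. Then all the $U^{(n)}$ vanish in each of the following cases.*

1. *The pair $(f_1,f_2)$ lies in a certain generic subset of $\mathcal X^2$, and each $U^{(n)}$ is a trigonometric polynomial.*
2. *The function $f_1$ is a given constant, $f_2$ lies in a certain generic subset of $\mathcal X$, and each $U^{(n)}$ is a trigonometric polynomial in $y$ whose coefficients are smooth functions of $x$. The same holds with the variables exchanged.*
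3. *Both $f_1$ and $f_2$ are constant.*

The zero deformation is separable and is a rearrangement. So Theorem B implies [HKLV, Theorem 1.2], including its clause on constant $f_i$.

Our generic sets are defined by different conditions from those of [HKLV], and we claim no inclusion between them. Our conditions do not depend on $\mathcal X$, so Baire's theorem in the strip spaces shows that they hold on a dense set of analytic data. The stronger conclusion does require an exceptional set: if $f_1$ is a nonconstant trigonometric polynomial, then $\Lambda(x+\varepsilon,y)$ is an isospectral family of the form (1). We neither use nor reprove the results of [HKLV] on wave traces and length spectra.

### Tools and credit

Besides basic spectral theory, Theorem A uses only Weyl's law, $\lambda_j\sim4\pi j/\mathrm{Area}$. Expressing $\sum\lambda_j^{-2}$ through the density is classical; see [IML, D] and, in the presence of a zero mode, [A1, A2]. What is new is its use for rigidity.

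Theorem B also uses the min–max principle, Riesz projections [K], the one-dimensional Weyl law and Kronecker's approximation theorem. Its flat case uses the classical fact that $\int K^2\,dA$, where $K$ is the Gauss curvature, is a spectral invariant of a closed surface [BGM]. Hezari and Zelditch [HZ] tested a first variation against separated eigenfunctions for the ellipse, as we do in Section 3. Popov and Topalov [PT] applied quasimodes to isospectral deformations.

## 2. Proof of Theorem A

Suppose that the spectrum $(\lambda_j)$ is the same for all $\varepsilon$ in a set $\mathcal E$ of $4d+1$ values. By Weyl's law, $\sum_{j\ge1}\lambda_j^{-2}<\infty$, and the area $\int\rho_\varepsilon$ takes a single value $A$ on $\mathcal E$. The area is a polynomial of degree at most $d$, so $\int\rho_\varepsilon=A$ for all real $\varepsilon$.

Let $\mathcal H=H^1(M)/\mathbb R$, with inner product $\langle u,v\rangle=\int\nabla u\cdot\nabla v$. For every real $\varepsilon$, define a bounded self-adjoint operator $T_\varepsilon$ on $\mathcal H$ by
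$$\langle T_\varepsilon u,v\rangle=\int\rho_\varepsilon uv-\frac1A\int\rho_\varepsilon u\int\rho_\varepsilon v. \tag{2}$$
This is well defined because the right side is unchanged when a constant is added to $u$ or $v$.

Let $\varepsilon\in\mathcal E$. The nonconstant eigenfunctions $\phi_j$ of $\rho_\varepsilon g$ give an orthogonal basis of $\mathcal H$. They satisfy $\int\rho_\varepsilon\phi_j=0$ and $\int\rho_\varepsilon\phi_jv=\lambda_j^{-1}\langle\phi_j,v\rangle$. Thus $T_\varepsilon\phi_j=\lambda_j^{-1}\phi_j$, and the Hilbert–Schmidt norm is given by
$$\|T_\varepsilon\|_{\rm HS}^2=\sum_{j\ge1}\lambda_j^{-2}\qquad(\varepsilon\in\mathcal E). \tag{3}$$

By (2), $T_\varepsilon$ is a polynomial in $\varepsilon$ of degree at most $2d$. By Lagrange interpolation its coefficients are linear combinations of the $T_\varepsilon$ with $\varepsilon\in\mathcal E$, so they are Hilbert–Schmidt. The coefficient $B$ of $\varepsilon^{2d}$ is nonzero, because
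$$\langle BU_d,U_d\rangle=-\frac1A\Big(\int U_d^2\Big)^2<0 .$$
Hence $\|T_\varepsilon\|_{\rm HS}^2$ is a polynomial of degree exactly $4d$. It cannot take the same value at $4d+1$ points, which contradicts (3). ∎

This completes the proof of [HKLV, Theorem 1.1].

**Remark.** For $d=1$ conformality is also unnecessary. Consider a line of metrics $g+\varepsilon h$ with $h\not\equiv 0$, and let $a,b$ be the pointwise eigenvalues of $h$ relative to $g$. The area density $\omega=\sqrt{(1+\varepsilon a)(1+\varepsilon b)}$ satisfies $\partial_\varepsilon^2\omega=-(a-b)^2/(4\omega^3)$. Equal areas at three points therefore force $a\equiv b$, so the line is conformal. Thus *no five distinct isospectral metrics on a closed connected surface are collinear.*

## 3. Proof of Theorem B, case 1

From now on $\Delta$ is the flat Laplacian, and "eigenfunction" refers to $-\Delta\phi=\lambda\Lambda\phi$. Suppose that the family (1) is isospectral and not constant. Let $V=U^{(n)}$ be its first nonzero coefficient, and put $W=U^{(2n)}$. In cases 1 and 2 we reach a contradiction by showing that $V=0$.

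**Lemma 1.** *Let $\phi$ be a real eigenfunction with eigenvalue $\lambda>0$. There is a real $\chi\in H^2$ such that*
$$(-\Delta-\lambda\Lambda)\chi=\lambda V\phi,\qquad \int V\phi\chi=-\int W\phi^2. \tag{4}$$
*Consequently $\int V\phi\tilde\phi=0$ for every $\tilde\phi$ in the $\lambda$-eigenspace, and the second identity in (4) holds for every solution $\chi$ of the first.*

*Proof.* Integrating over a small circle around $\lambda$, form the Riesz projection
$$\phi_\varepsilon=\frac1{2\pi i}\oint(\Delta+z\rho_\varepsilon)^{-1}\rho_\varepsilon\phi\,dz .$$
Put $h_\varepsilon=\rho_\varepsilon-\Lambda=O(\varepsilon^n)$. The Neumann series shows that $\phi_\varepsilon$ is analytic in $\varepsilon$ with values in $H^2$, and that $\phi_\varepsilon=\phi+\varepsilon^n\chi+O(\varepsilon^{n+1})$ for some $\chi$.

By isospectrality, $\lambda$ is the only eigenvalue inside the circle for all small real $\varepsilon$. Therefore
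$$(-\Delta-\lambda\Lambda)\phi_\varepsilon=\lambda h_\varepsilon\phi_\varepsilon .$$
The coefficient of $\varepsilon^n$ gives the first identity. Pairing the equation with $\phi$ gives $\int h_\varepsilon\phi_\varepsilon\phi=0$, and its coefficient of $\varepsilon^{2n}$ gives the second.

Pairing the first identity with $\tilde\phi$ gives $\int V\phi\tilde\phi=0$. Any two solutions $\chi$ differ by such a $\tilde\phi$. ∎

Case 1 needs only the consequence $\int V\phi^2=0$.

**Lemma 2.** *If $\Lambda=F(x)+G(y)$ with $F,G>0$, then $\int_{\mathbb T^2}V\,(FG)^{-1/2}=0$.*

*Proof.* Let $\mu_i(\lambda)$ and $\nu_j(\lambda)$ be the ordered eigenvalues of $-\partial_x^2-\lambda F$ and $-\partial_y^2-\lambda G$ on $\mathbb T$. By min–max they are strictly decreasing in $\lambda$, and Lipschitz uniformly in $i$ and $j$. Their zeros $\alpha_i$ and $\beta_j$ are the eigenvalues of $-X''=\alpha FX$ and $-Y''=\beta GY$.

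By the one-dimensional Weyl law, $\beta_j\sim\mathrm{const}\cdot j^2$. We can therefore choose $j=j(i)$ so that $\beta_j/\alpha_i\to1$ as $i\to\infty$. The function $\mu_i+\nu_j$ vanishes at some $\lambda$ between $\alpha_i$ and $\beta_j$. By the Lipschitz bound, $\mu:=\mu_i(\lambda)=o(\lambda)$. We obtain real $L^2$-normalized functions $X,Y$ with
$$X''+(\lambda F+\mu)X=0,\qquad Y''+(\lambda G-\mu)Y=0 .$$
The product $X(x)Y(y)$ is an eigenfunction, so $\int VX^2Y^2=0$.

The function $w=X^2$ satisfies the classical equation $w'''+4(\lambda F+\mu)w'+2\lambda F'w=0$. Divide by $\lambda$ and let $i\to\infty$. Every weak limit $w_\infty$ of the probability measures $X^2dx$ then satisfies $(\sqrt F\,w_\infty)'=0$ as a distribution. So $X^2$ converges weakly to a positive multiple of $F^{-1/2}$. Likewise $Y^2$ converges weakly to a positive multiple of $G^{-1/2}$, and the lemma follows. ∎

Apply Lemma 2 to $F+e$ and $G-e$ for small real $e$. This gives
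$$L_m(V):=\frac{d^m}{de^m}\bigg|_{e=0}\int_{\mathbb T^2}\frac{V}{\sqrt{(F+e)(G-e)}}=0\qquad(m\ge0). \tag{5}$$
It remains to show that, generically, no nonzero trigonometric polynomial satisfies (5). We use the following principle.

**(P)** *Let $D$ be a function on a convex open subset of $\mathcal X$ or $\mathcal X^2$. Suppose that $D$ is continuous for the uniform norm, real-analytic along segments, and not identically zero. Then $\{D\ne0\}$ is open and dense in that subset.*

Indeed, join any point to one where $D\neq0$. On this segment $D$ has only finitely many zeros.

Let $\mathcal P_N$ be the space of real trigonometric polynomials of degree at most $N$ in each variable.

**Lemma 3.** *For an open dense set of positive pairs $(F,G)\in\mathcal X^2$, the functionals $L_m$ have trivial common kernel on $\mathcal P_N$.*

*Proof.* Divide $\mathbb T$ into arcs $I_1,\dots,I_{2N+1}$. First take both $F$ and $G$ to be the step function equal to $i$ on $I_i$. If all the $L_m$ vanish on $Z\in\mathcal P_N$, then for small $e$
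$$\sum_{i,j}c_{ij}\,(i+e)^{-1/2}(j-e)^{-1/2}=0,\qquad c_{ij}=\int_{I_i\times I_j}Z .$$
Analytic continuation around $e=-i$ changes the sign of exactly the terms with first index $i$. Continuation around $e=j$ does the same for the second index. Hence every $c_{ij}$ is zero.

A real trigonometric polynomial in one variable, of degree at most $N$ and with zero integral over each $I_i$, has $2N+1$ zeros and so vanishes. Applying this in each variable gives $Z=0$.

Fix a basis $(Z_b)$ of $\mathcal P_N$. We can now choose indices $m_a$ so that $D(F,G)=\det\big(L_{m_a}(Z_b)\big)$ is nonzero at this pair of step functions. The entries are integrals of the $Z_b$ against polynomials in $F^{-1/2}$ and $G^{-1/2}$. By dominated convergence, $D$ stays nonzero when the step functions are replaced by Fejér means of high order. These are trigonometric polynomials bounded below by $1$. Now apply (P). ∎

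The pairs $(f_1,f_2)$ with $\Lambda>0$ form the union, over $t\in\mathbb R$, of the open sets on which $F=f_1+t$ and $G=1+f_2-t$ are both positive. So for each $N$ there is an open dense set of pairs for which (5) and $V\in\mathcal P_N$ force $V=0$. Intersecting these sets over $N$ proves case 1. ∎

## 4. Proof of Theorem B, cases 2 and 3

In case 3 the initial metric is flat. Since $\int K^2dA$ is a spectral invariant, every metric in the family is flat. Then $\log\rho_\varepsilon$ is harmonic, hence constant, and equality of areas gives $\rho_\varepsilon=\Lambda$.

In case 2 we have $\Lambda=\Lambda(y)$. The functions
$$V_q(y)=\int_{\mathbb T}V(x,y)e^{iqx}\,dx\qquad(q\in\mathbb Z)$$
are trigonometric polynomials.

### Step 1. Generically $V_0=0$

Apply Lemma 2 with $F=e$ and $G=\Lambda-e$, where $0<e<\min\Lambda$. It gives $\int V_0\,(\Lambda-e)^{-1/2}dy=0$. Hence $\int V_0\,\Lambda^{-m-1/2}dy=0$ for all $m\ge0$. The proof of Lemma 3 applies in one variable, with the functions $(j-e)^{-1/2}$. It shows that for generic $\Lambda$ these equations force $V_0=0$.

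### Step 2. $V$ does not couple nearby energy levels

The next lemma says that an isospectral family allows no level repulsion.

**Lemma 4.** *Along a sequence $\lambda\to\infty$, let $u_\lambda,v_\lambda$ be smooth complex functions, bounded in $L^2$. Suppose that $(\Delta+\lambda\Lambda)u_\lambda\to0$ and $(\Delta+\lambda\Lambda)v_\lambda\to0$ in $L^2$. Then $\int Vu_\lambda\overline{v_\lambda}\to0$.*

*Proof.* Let $(\phi_j)$ be a real orthonormal eigenbasis of $L^2(\Lambda\,dx\,dy)$, and put $V_{jk}=\int V\phi_j\phi_k$. Below, $C$ denotes constants depending only on $\Lambda$, $V$ and $W$. Parseval's identity gives $\sum_kV_{jk}^2\le C$. Lemma 1 gives $V_{jk}=0$ when $\lambda_j=\lambda_k>0$. Expanding $\chi$ in (4) in the eigenbasis gives
$$\sum_{k:\ \lambda_k\ne\lambda_j}\frac{\lambda_jV_{jk}^2}{\lambda_k-\lambda_j}=-\int W\phi_j^2\le C\qquad(j\ge1). \tag{6}$$
For $j=0$ the left side is zero, so the upper bound still holds.

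Let $E\ge1$, and sum this bound over all $j$ with $\lambda_j\le E$. By Weyl's law there are at most $CE$ such $j$. When $\lambda_j<\lambda_k\le E$, the terms $(j,k)$ and $(k,j)$ add up to $-V_{jk}^2$, so all such terms together contribute at least $-CE$. Therefore
$$\sum_{\lambda_j\le E<\lambda_k}\frac{\lambda_jV_{jk}^2}{\lambda_k-\lambda_j}\le CE .$$
Every term here is nonnegative. Integrate in $E$ over $I=[\lambda-\delta,\lambda+\delta]$, where $0<\delta\le1$ and $\lambda\ge2$. Each pair $\lambda_j<\lambda_k$ in $I$ contributes $\lambda_jV_{jk}^2\ge(\lambda-1)V_{jk}^2$. Hence
$$\sum_{\lambda_j,\lambda_k\in I}V_{jk}^2\le C\delta .$$

For fixed $\delta$, the spectral components of $u_\lambda$ and $v_\lambda$ outside $I$ tend to zero in $L^2$. By Cauchy–Schwarz, $\limsup\big|\int Vu_\lambda\overline{v_\lambda}\big|\le C\sqrt\delta$. Let $\delta\to0$. ∎

### Step 3. Generically each $V_q$ is constant

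Write $[f]$ for the mean of $f$ over $\mathbb T$. For $c^2<\min\Lambda$, put $P=\sqrt{\Lambda-c^2}$. The odd function $c\mapsto[c/P]$ has derivative $[\Lambda/P^3]>0$. It is unbounded, because $\Lambda-\min\Lambda$ vanishes at least quadratically at a minimum point.

So for each rational $r\ne0$ there is a unique $c=c_r$ with $[c/P]=r$, and $cr>0$. By the implicit function theorem, $c_r$ is continuous in $\Lambda$ for the uniform norm and analytic along segments. With this $c$, put
$$\xi_r(y)=\int_0^y\frac cP,\qquad\text{so that}\quad \xi_r(2\pi)=2\pi r .$$

We impose two further conditions on $\Lambda$.

* **(G1)** For every rational $r\ne0$, the number $[P]/c$ is irrational.
* **(G2)** For all $q,N\ge1$, the following matrix is invertible:
$$\Big(\int_{\mathbb T}e^{ily}\,e^{-iq\xi_{p/q}}\,\xi_{p/q}'\,dy\Big)_{0<|l|,|p|\le N}.$$

Both are generic, by countably many applications of (P). For (G1), note that $[P]/c=[P][1/P]/r$. By Cauchy–Schwarz this equals $1/r$ exactly when $\Lambda$ is constant. So for no rational $s$ does $[P]/c-s$ vanish identically in $\Lambda$. For (G2), a constant $\Lambda$ gives $\xi_r=ry$, and the matrix is then diagonal with nonzero entries $2\pi p/q$.

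Fix integers $q\ge1$ and $p\ne0$, and let $r=p/q$ and $c=c_r$. We claim that
$$\int_{\mathbb T}V_q\,e^{-iq\xi_r}\,\xi_r'\,dy=0. \tag{7}$$

We use standard Liouville–Green (WKB) approximate eigenfunctions. For $(k,m)\in\mathbb Z^2$, define real numbers $\tau,\kappa$ by
$$k=c\tau+\kappa,\qquad m=[P]\tau-r\kappa .$$
We consider only lattice points with $\tau\to+\infty$ and $\kappa$ bounded. Put $S=P^{1/2}(P^{-1/2})''$ and
$$R=\frac{\sigma\Lambda+S-\kappa^2\Lambda/P^2}{2P},\qquad Q=\tau P-\frac{c\kappa}P+\frac R\tau ,$$
where the constant $\sigma=\sigma(\kappa)$ is chosen so that $[R]=0$. Thus $\sigma$ is an affine function of $\kappa^2$. Since $[Q]=m$ is an integer, the function
$$u_{k,m}=(Q/\tau)^{-1/2}\exp\Big(ikx+i\int_0^yQ\Big)$$
is well defined and smooth on $\mathbb T^2$ for large $\tau$. Direct differentiation gives, uniformly on $\mathbb T^2$,
$$\begin{aligned}
-\frac{\Delta u_{k,m}}{u_{k,m}}&=k^2+Q^2-Q^{1/2}(Q^{-1/2})''\\
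&=\tau^2\Lambda+\frac{\kappa^2\Lambda}{P^2}+2PR-S+O(\tau^{-1})\\
&=\big(\tau^2+\sigma(\kappa)\big)\Lambda+O(\tau^{-1}).
\end{aligned}$$

We have $\kappa=([P]k-cm)/([P]+cr)$. By (G1) and Kronecker's theorem, there is a sequence of lattice points with $k/c\to+\infty$ and $\kappa\to q/2$. Along it, $\tau\to+\infty$.

The point $(k-q,m+p)$ has the same $\tau$, with $\kappa$ replaced by $\kappa-q\to-q/2$. Since $\sigma$ is even, $\sigma(\kappa)-\sigma(\kappa-q)\to0$. So Lemma 4 applies to $u_{k,m}$ and $u_{k-q,m+p}$, with $\lambda=\tau^2+\sigma(\kappa)$. On the other hand,
$$u_{k,m}\,\overline{u_{k-q,m+p}}\longrightarrow P^{-1}e^{iq(x-\xi_r(y))}\quad\text{uniformly}.$$
As $\xi_r'=c/P$, this proves (7).

Constants satisfy (7), because $q\,\xi_r(2\pi)=2\pi p$. Letting $p$ vary, (7) and (G2) force all the nonconstant Fourier coefficients of $V_q$ to vanish. The same holds for $V_{-q}=\overline{V_q}$.

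### Step 4. Conclusion

By Steps 1 and 3, $V$ depends only on $x$ and has mean zero. Write $V=-b''$ with $b(x)$ periodic.

Let $\phi(y)$ be a nonzero real periodic solution of $-\phi''=\lambda\Lambda\phi$ with $\lambda>0$. Then $\chi=\lambda\,b(x)\phi(y)$ solves the first equation in (4). The second identity in (4) gives
$$\lambda\int_{\mathbb T}(b')^2dx\int_{\mathbb T}\phi^2dy=-\int_{\mathbb T^2}W\phi^2\le2\pi\|W\|_\infty\int_{\mathbb T}\phi^2dy .$$
Such $\lambda$ can be arbitrarily large, so $b'=0$ and $V=0$. This contradiction completes the proof of Theorem B. ∎
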